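\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,fullpage,longtable}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\title{Pythagorean fields of infinite type and Right Angled Artin Groups}
\author{Claude}
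\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a formally real Pythagorean field and $L=K(\sqrt{-1})$, with maximal pro-$2$ Galois groups $G_K$ and $G_L$. If $K$ has finitely many square classes, Hamza, Maire, Min\'a\v{c} and T\^an proved that $G_L$ is a Right Angled Artin Group (RAAG) and that $G_K$ is a $\Delta$-RAAG.

We treat arbitrary $K$. We show that every finite quotient of $G_L$ factors through a RAAG. An explicit field shows that $G_L$ need not itself be a RAAG, even on a profinite graph, and that finite quotients of $G_K$ need not factor through $\Delta$-RAAGs.

As an application, the Koszulity conjecture of Positselski and the Bogomolov--Positselski conjecture hold for all formally real Pythagorean fields. We also disprove the Kernel Unipotent conjecture, at every prime.
\end{abstract}

\maketitle

It is not known which pro-$2$ groups occur as the Galois group $G_K$ of the maximal $2$-extension of a field $K$. Formally real Pythagorean fields form a natural test case. These are the fields in which every sum of squares is a square and $-1$ is not. By Becker \cite{Be}, among fields of characteristic different from $2$, they are those for which $G_K$ is nontrivial and generated by involutions.

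Such a field is \emph{of finite type} if $K^\times/K^{\times2}$ is finite. In this case, Jacob \cite{Ja} and Min\'a\v{c} \cite{Mi} built $G_K$ from groups of order $2$, by coproducts and semi-direct products. Several general conjectures were then verified by induction along this construction: the Koszulity conjecture of Positselski \cite{Po2} in \cite{MPQT}, the Bogomolov--Positselski conjecture \cite{Po1} in \cite{QW}, and the Massey Vanishing conjecture in \cite{Qu}. By the same kind of induction, Hamza, Maire, Min\'a\v{c} and T\^an \cite{HMMT} described $G_K$ in terms of Right Angled Artin Groups.

For fields of infinite type, there are results on special families. We refer to Efrat--Haran \cite{EH}, Astier--Mariano \cite{AM} and the survey \cite[\S9.3]{Ef}, and to Haran--Jarden \cite{HJ} and P\'al--Quick \cite{PQ} for virtual cohomological dimension one. A passage to the limit from finite type is not available: the work of G{\l}adki and Marshall \cite{GM} implies that spaces of orderings need not be inverse limits of finite ones. In this paper, we replace the induction by the geometry of the real holomorphy ring.

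\subsection*{Approximation by RAAGs}
Let $\Gamma$ be a finite graph with vertices $1,\dots,d$. The (pro-$2$) RAAG $G_\Gamma$ has generators $x_1,\dots,x_d$ and one relation $[x_j,x_k]=1$ for each edge $\{j,k\}$. Let $\Delta=\langle x_0\rangle$ have order $2$. Following \cite{HMMT}, a \emph{$\Delta$-RAAG} is a semi-direct product $G_\bz=G_\Gamma\rtimes\Delta$ in which
\[
x_0x_jx_0^{-1}=z_j^{-1}x_j^{-1}z_j\qquad\text{for some } z_1,\dots,z_d\in G_\Gamma .
\]

We say that a pro-$2$ group $G$ is \emph{approximated by} a class of pro-$2$ groups if every morphism from $G$ onto a finite group $Q$ factors as $G\to A\to Q$, with $A$ in the class. For instance, an inverse limit of groups of the class has this property. For RAAGs the condition is restrictive: we will see that it forces the Koszul and the strong Massey Vanishing properties.

One may also allow infinite graphs. A \emph{profinite graph} is a pointed profinite space with a closed, reflexive and symmetric relation. Its RAAG is the quotient of the free pro-$2$ group on this pointed space by the commutators of related points. This includes infinite discrete graphs, with generators converging to $1$. Unless we say otherwise, graphs are finite.

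\subsection*{Our results}
Let $K$ be a formally real Pythagorean field and $L=K(\sqrt{-1})$. Any involution of $G_K$ gives a splitting $G_K=G_L\rtimes\Delta$. If $K$ is of finite type, then $G_L$ is a RAAG and $G_K$ is a $\Delta$-RAAG \cite[Theorem 1]{HMMT}. Our main result has no hypothesis on the square classes, the orderings or the cohomological dimension.

\begin{Theorem}\label{main}
For every formally real Pythagorean field $K$, the group $G_{K(\sqrt{-1})}$ is approximated by RAAGs.
\end{Theorem}

It is natural to ask for more, namely that \cite[Theorem 1]{HMMT} hold word for word with infinite graphs, or at least that $G_K$ be approximated by $\Delta$-RAAGs. Both statements are false.

\begin{Theorem}[Propositions \ref{notraag} and \ref{notdelta}]\label{sharp}
In $\RR(X,Y)$, set $(\ell_1,\ell_2,\ell_3)=(X,Y,1)/(1+X+Y)$ and $d_j=1-2\ell_j$. The Pythagorean closure $K$ of $\RR(X,Y)(\sqrt{-d_1d_2d_3})$ is formally real, and:
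\begin{itemize}
\item[$(i)$] $G_L$ is not the RAAG of any profinite graph;
\item[$(ii)$] $G_K$ is not approximated by $\Delta$-RAAGs.
\end{itemize}
\end{Theorem}

In particular, this group $G_K$ is not an inverse limit of groups coming from Pythagorean fields of finite type. Theorem \ref{main} is nevertheless strong enough for cohomological applications. Recall that a connected graded $\F_2$-algebra $A$ is \emph{Koszul} if $\mathrm{Tor}^A_{m,n}(\F_2,\F_2)=0$ for $m\ne n$.

\begin{Corollary}[Propositions \ref{koszul}, \ref{massey} and \ref{bogomolov}]
Let $K$ be any formally real Pythagorean field.
\begin{itemize}
\item[$(i)$] The algebras $H^\bullet(K,\F_2)$ and $H^\bullet(L,\F_2)$ are Koszul.
\item[$(ii)$] The group $G_L$ has the strong Massey Vanishing property.
\item[$(iii)$] If $N$ is generated over $K$ by all $2$-power roots of all elements of $K$, then $G_N=[G_L,G_L]$ is a free pro-$2$ group.
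\end{itemize}
\end{Corollary}

The Koszulity and Bogomolov--Positselski conjectures concern fields containing a primitive $p$-th root of unity. For a formally real field this forces $p=2$. So $(i)$ and $(iii)$ settle both conjectures for formally real Pythagorean fields.

Besides the Koszul and Massey Vanishing properties, a third property is used in \cite{HMMT} as a test for Galois groups. A pro-$p$ group $G$ has the \emph{$n$-Kernel Unipotent property} if the $n$-th term $G_n$ of its Zassenhaus filtration is the intersection of the kernels of all morphisms $G\to\UU_n(\F_p)$. Min\'a\v{c} and T\^an \cite[Conjecture 1.3]{MT} conjectured it for maximal pro-$p$ Galois groups of fields containing a primitive $p$-th root of unity. It fails already in finite type.

\begin{Theorem}\label{kernel}
The Kernel Unipotent conjecture is false for every prime $p$: the group $\Z_p^3\amalg\Z_p$ is a counterexample for $n=p^2+p+3$. For $p=2$ and $n=9$, it also fails for a formally real Pythagorean field of finite type.
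\end{Theorem}

We do not prove that the morphisms to RAAGs in Theorem \ref{main} can be chosen surjective, or that they form an inverse system. Nor do we treat Massey products over $K$ itself.

\section*{List of notations}
Subgroups of profinite groups are closed, and morphisms are continuous.

\renewcommand{\arraystretch}{1.2}
\begin{longtable}{|p{0.2\textwidth}|p{0.72\textwidth}|}
\hline
$H^n(\cdot)$, $(a)$ & Cohomology with coefficients in $\F_2$; the quadratic character of a field element $a\neq0$.\\ \hline
$\UU_n$ & Upper triangular unipotent $n\times n$ matrices, over $\F_2$ by default.\\ \hline
$X_K$ & The compact space of orderings of $K$, seen as linear forms on $H^1(K)$.\\ \hline
$\OO$ & The real holomorphy ring: the intersection of the valuation rings of $K$ with formally real residue field.\\ \hline
$R$, $S$, $\eta$ & $R=\OO[\sqrt{-1}]$, $S=\Spec R$, and $\eta\colon\Spec L\to S$.\\ \hline
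$\bar S$, $\GG$ & The normalization of $S$ in an algebraic closure $\bar L$; the group $\Gal(\bar L/L)$.\\ \hline
$T_w\subset D_w$ & The inertia and decomposition groups in $\GG$ of $w\in\bar S$.\\ \hline
\end{longtable}

\section{Introductory results on the real holomorphy ring}
In Sections 1 to 3, the field $K$ is formally real and Pythagorean.

\subsection{Divisibility}
The first three assertions below are classical. We include their short proofs.

\begin{lemm}\label{bezout}
$(i)$ The ring $\OO$ is a B\'ezout domain containing $\Q$, with fraction field $K$.

$(ii)$ Every element of $L$ has the form $cu^2$, with $c\in K$ and $u$ of norm $1$. Elements of norm $1$ are units of $R$, and $L$ contains all $2$-power roots of unity.

$(iii)$ The ring $R$ is a B\'ezout domain, and $S\to\Spec\OO$ is a homeomorphism.

$(iv)$ For $t\in\OO$, we have $\Pic(\OO/t)=\Pic(R/t)=0$.
\end{lemm}

\begin{proof}
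Let $a,b\in K$ be not both zero, and write $a^2+b^2=c^2$. A valuation $v$ with formally real residue field satisfies $v(c)=\min(v(a),v(b))$. So $a/c,b/c\in\OO$, and $c=(a/c)a+(b/c)b$. This gives $(i)$, and shows that elements of norm $1$ are units of $R$.

Norms from $L$ are squares in $K$. Hence each element of $L$ is an element of $K$ times an element of norm $1$. By Hilbert 90, the latter has the form $y/\bar y=(y/\sqrt{y\bar y})^2$, so it has a square root of norm $1$. Iterating from $-1$, we complete $(ii)$. Every element of $R$ is now a unit times an element of $\OO$, and $(iii)$ follows.

For $(iv)$, we use a theorem of Kaplansky \cite[\S5 and \S9]{Ka}. If every $2\times2$ matrix over a B\'ezout domain $A$ has a Smith normal form, then every finitely presented $A$-module is a sum $A/a_1\oplus\dots\oplus A/a_m$, with nonunits $a_1\mid\dots\mid a_m$. The fibre of this module at a maximal ideal containing $a_1$ has dimension $m$. So invertible $A/t$-modules are then cyclic, hence free. Over a B\'ezout domain, diagonal matrices have a Smith normal form. It thus suffices to diagonalize $2\times2$ matrices.

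A matrix over $R$ is equivalent to a triangular one. After scaling rows and columns by units, its three entries lie in $\OO$. A matrix over $\OO$ defines a $K$-linear endomorphism of $L$, which we write as $y\mapsto cu^2y+c'u'^2\bar y$ by $(ii)$. Multiplications by $u'/u$ and by $(uu')^{-1}$ are given by matrices in $\mathrm{SL}_2(\OO)$. Composing with the first on the right and the second on the left, we obtain the diagonal map $y\mapsto cy+c'\bar y$.
\end{proof}

The points of $S$ are therefore valuations of $L$, of residue characteristic $0$. The points of $\bar S$ are their extensions to $\bar L$. The map $\bar S\to S$ is closed, and its fibres are the $\GG$-orbits. If $w$ lies above $v$, Kummer theory identifies $\Hom(T_w,\F_2)$ with $v(L^\times)/2$.

\begin{lemm}\label{glue}
Let $(U_k)$ be an open cover of $S$. Let $a_k\in L^\times$ satisfy $v(a_k)\equiv v(a_l)\bmod 2v(L^\times)$ for all $v\in U_k\cap U_l$. Then there is $a\in L^\times$ with $v(a)\equiv v(a_k)\bmod 2v(L^\times)$ for all $k$ and all $v\in U_k$.
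\end{lemm}

\begin{proof}
Every quasi-compact open subset of $S$ is the spectrum of a localization of $R$, so its Cartier divisors are principal. By compactness and induction, we may assume that the cover consists of two quasi-compact open sets. On $U_1\cap U_2$, the divisor of $a_1/a_2$ is locally twice a divisor. These local halves glue, since value groups are torsion-free, to the divisor of some $c\in L^\times$. Then $a_1$ on $U_1$ and $a_2c^2$ on $U_2$ define a Cartier divisor on $S$. Take for $a$ an equation of it.
\end{proof}

\subsection{Double covers of closed subsets}

\begin{lemm}\label{covers}
Let $t\in R$ and $V=\Spec R/t$.
\begin{itemize}
\item[$(i)$] We have $H^1_{\rm Zar}(V,\F_2)=0$.
\item[$(ii)$] The Kummer map $R^\times\to H^1_{\et}(V,\F_2)$ is surjective.
\end{itemize}
\end{lemm}

\begin{proof}
We may take $t\in\OO$.

$(i)$ The space $V$ is homeomorphic to $\Spec\OO/t$. By Lemma \ref{bezout}$(iv)$, a Zariski double cover of this scheme is obtained by adjoining $\sqrt c$, where $c\in\OO$ is a unit modulo $t$. Moreover, $c$ is a square in each residue field of $\OO/t$.

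Let $P\in X_K$. The convex hull of $\Z$ for $P$ is a valuation ring containing $\OO$. If $t$ is infinitesimal for $P$, then $c$ is a nonzero square in the residue field of this ring, so $c>_P0$. Otherwise $c+mt^2>_P0$ for all large integers $m$. By compactness of $X_K$, some $c+mt^2$ is positive at every ordering. It is then a sum of squares, hence the square of an element of $\OO$. So the cover has a section.

$(ii)$ By Lemma \ref{bezout}, the group $H^1_{\et}(V,\F_2)$ is generated by the classes of units of $R$ and of elements $c\in\OO$ coprime to $t$. For such a $c$, the element $u=\sqrt{c^2+t^2}$ is a unit of $\OO$, and $e=c/u$ satisfies $e^2=1$ in $R/t$. Thus $e$ is the square of $\frac{1+e}2+\frac{1-e}2\sqrt{-1}$ in $R/t$, and $c$ has the same class as $u$.
\end{proof}

\subsection{A local-global principle}
By the Milnor conjecture \cite{Vo}, the algebra $H^\bullet(F)$ of a field of characteristic $0$ is generated in degree $1$ and equals $H^\bullet(G_F)$. Restricting a class of $H^n(K)$ to the real closures gives a continuous function $X_K\to\F_2$, its \emph{signature}. The next lemma is well known.

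\begin{lemm}\label{regular}
The class $(-1)$ is not a zero divisor in $H^\bullet(K)$, and restriction induces an isomorphism $H^\bullet(K)/(-1)\simeq H^\bullet(L)$. A class of $H^n(K)$ with zero signature is zero.
\end{lemm}

\begin{proof}
Restriction is surjective in degree $1$ by Lemma \ref{bezout}, hence in all degrees. So corestriction is zero. The first assertion follows from the exact sequence
\[
H^n(L)\xrightarrow{\rm cor}H^n(K)\xrightarrow{\cup(-1)}H^{n+1}(K)\xrightarrow{\rm res}H^{n+1}(L).
\]
By Arason \cite{Ar}, a class with zero signature is killed by a power of $(-1)$.
\end{proof}

A \emph{four-element fan} is a set of four distinct orderings with sum zero. We need two results on fans.
\begin{itemize}
\item (Representation theorem, \cite{BB} and \cite[\S3.2]{Ma}.) A continuous function $X_K\to\F_2$ whose sum over each four-element fan is zero is the signature of a class of $H^1(K)$.
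\item (Br\"ocker's trivialization theorem, \cite[\S12]{La}.) The orderings of a fan are compatible with a common valuation, and induce at most two orderings on its residue field.
\end{itemize}

Call a subgroup $D\subset\GG$ \emph{local} if, for some $w\in\bar S$, we have $T_w\subset D\subset D_w$ with $D/T_w$ procyclic. The group $D/T_w$ is then the absolute Galois group of a field containing $\sqrt{-1}$. So it is torsion-free and procyclic, hence projective.

\begin{prop}\label{localglobal}
A class $\beta\in H^2(L)$ which vanishes on every local subgroup is zero.
\end{prop}

\begin{proof}
Write $\beta=\mathrm{res}(\gamma)$ with $\gamma\in H^2(K)$. Let $\{P_1,\dots,P_4\}$ be a fan, and let $v$ be a valuation given by Br\"ocker's theorem. Choose a real closure for each residual ordering, and let $k'$ be the intersection of these (at most two) fields. Let $K'$ be the unramified extension of the henselization of $(K,v)$ with residue field $k'$.

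The absolute Galois group of $k'$ is generated by at most two involutions, so that of $k'(\sqrt{-1})$ is procyclic. Hence the absolute Galois group of $K'(\sqrt{-1})$ is local. The class $\gamma$ vanishes over this field, so $\gamma_{K'}=(-1)\cup(a')$ for some $a'\in K'^\times$.

By the Baer--Krull theorem, each $P_j$ extends to an ordering $P_j'$ of $K'$ whose residual ordering comes from the chosen real closure. Since $\sum P_j=0$, each residual ordering occurs an even number of times. So $\sum P'_j$ vanishes on the units of $K'$, as well as on $K^\times$. These generate $K'^\times$. Thus $\sum P_j'(a')=0$, which says that the signature of $\gamma$ has sum zero over the fan.

By the representation theorem and Lemma \ref{regular}, we get $\gamma=(-1)\cup(a)$ for some $a\in K^\times$. Therefore $\beta=0$.
\end{proof}

\section{Pythagorean fields and RAAGs}
This section proves Theorem \ref{main}. We first describe the ramification of a finite quotient of $G_L$ by finitely many elements, which commute whenever their ramification loci meet. We then lift the quotient to a RAAG, one central extension at a time.

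Fix a compatible system of primitive $2$-power roots of unity in $L$. Given nonzero $t_1,\dots,t_n\in R$, let $\chi_j\colon\GG\to\Z_2$ be the Kummer character of $t_j$. For $I\subset\{1,\dots,n\}$, let $V_I\subset S$ and $\bar V_I\subset\bar S$ be the common vanishing loci of the $t_j$ with $j\in I$. For a point $w$ of $S$ or $\bar S$, let $I(w)$ be the set of $j$ such that $t_j$ vanishes at $w$. Note that $\chi_j$ is trivial on $T_w$ if $j\notin I(w)$.

\subsection{Inertia generators}
Let $\rho\colon\GG\to Q$ be a morphism onto a finite $2$-group.

\begin{lemm}\label{abhyankar}
There are nonzero $t_1,\dots,t_n\in R$ and locally constant maps $\gamma_j\colon\bar V_{\{j\}}\to Q$ with the following properties. We have $\gamma_j(gw)=\rho(g)\gamma_j(w)\rho(g)^{-1}$ for $g\in\GG$. For each $w\in\bar S$, the elements $\gamma_j(w)$ with $j\in I(w)$ commute, and
\[
\rho(g)=\prod_{j\in I(w)}\gamma_j(w)^{\chi_j(g)}\qquad\text{for all } g\in T_w.
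\]
\end{lemm}

\begin{proof}
The morphism $\rho$ comes from a Galois extension $F'/F$ with group $Q$, where $F\subset L$ is finitely generated and contains the $|Q|$-th roots of unity. By Hironaka's theorem, $F$ has a smooth projective model $Y$ over $\Q$ whose normalization $Y'$ in $F'$ is \'etale outside a strict normal crossings divisor $E_1\cup\dots\cup E_n$. As $R$ is B\'ezout, the point $\Spec L\to Y$ has homogeneous coordinates generating the unit ideal. So it extends to $S\to Y$, and we obtain an equivariant map $\bar S\to Y'$. Let $t_j$ be an equation of the pullback of $E_j$ to $S$.

Let $y'\in Y'$ lie above $y\in Y$, and let $s_j$ be local equations of the $E_j$ through $y$. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, the strict henselization of $Y'$ at $y'$ is a quotient of the cover obtained by adjoining the $|Q|$-th roots of the $s_j$ to the strict henselization of $Y$ at $y$. In this Kummer cover, the preimage of each $E_j$ is irreducible. So exactly one irreducible component above $E_j$ passes through $y'$. Let $\gamma_j(y')$ be the generator of its inertia group determined by our roots of unity.

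The components above $E_j$ are thus disjoint, and $\gamma_j$ is locally constant and equivariant. The Kummer description shows that the $\gamma_j(y')$ commute, and that the local monodromy at $y'$ is $\prod_j\gamma_j(y')^{\chi_{s_j}}$, where $\chi_{s_j}$ is the Kummer character of $s_j$ modulo $|Q|$. Pull the $\gamma_j$ back to $\bar S$. If $w$ maps to $y'$, then $T_w$ fixes the strict henselization at $y$, and $s_j/t_j$ is a unit at $w$. The formula follows.
\end{proof}

We now choose representatives of the conjugacy classes of the $\gamma_j$, compatibly on all intersections.

\begin{prop}\label{straight}
In Lemma \ref{abhyankar}, we can arrange that there are $q_1,\dots,q_n\in Q$ such that, for every $w\in\bar S$, the tuples $(\gamma_j(w))_{j\in I(w)}$ and $(q_j)_{j\in I(w)}$ are simultaneously conjugate.
\end{prop}

\begin{proof}
Let $N$ be a normal subgroup of $Q$, acting on $Q^I$ by conjugation. An \emph{$N$-section} is a family of locally constant maps $s_I\colon V_I\to Q^I/N$, compatible with the projections $Q^J\to Q^I$ for $I\subset J$, such that $s_I(v)$ lies in the $Q$-orbit of $(\gamma_j(w))_{j\in I}$ for $w$ above $v$. These $Q$-orbits themselves form a $Q$-section.

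Let $s$ be an $N$-section, and let $N'\subset N$ have index $2$ and be normal in $Q$. Each $N$-orbit consists of one or two $N'$-orbits. Let $W_I$ be the open and closed subset of $V_I$ where $s_I$ consists of two, and let $W=\bigcup_IW_I$. This is the vanishing locus of a finitely generated ideal, hence of one element of $R$.

Consider the Zariski sheaf on $S$ of local refinements of $s$ to an $N'$-section. Its stalk at $v$ is the set of $N'$-orbits in $s_{I(v)}(v)$, because such an orbit determines its projections. If $v\in W_I$, then $s_{I(v)}(v)$ maps onto $s_I(v)$, so it also consists of two $N'$-orbits. The stalk therefore has two elements on $W$ and one elsewhere, and $N/N'$ acts transitively on it. So the sheaf is the direct image of a Zariski double cover of $W$. By Lemma \ref{covers}$(i)$, it has a global section.

Going down a chief series of $Q$, we obtain a $\{1\}$-section. This gives locally constant maps $q_j\colon V_{\{j\}}\to Q$ with the required conjugacy property at each point. The fibres of $q_j$ correspond to idempotents of $R/t_j$. Since $R$ is B\'ezout, $t_j$ is a product of pairwise coprime elements whose vanishing loci are these fibres. Replace $t_j$ by its factors. At each point, at most one of them is not a unit. So Lemma \ref{abhyankar} still holds, and the $q_j$ become constant.
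\end{proof}

We fix these $t_j$, discard those which are units, and set $\Sigma=\{I: V_I\ne\emptyset\}$.

\subsection{Frames and lifting}

\begin{defi}
A \emph{marking} of a pro-$2$ group $B$ consists of elements $b_1,\dots,b_n$ and subgroups $B_I$, for $I\in\Sigma$, such that $B_\emptyset=B$, $B_J\subset B_I$ for $I\subset J$, and $b_j$ lies in the centre of $B_I$ for $j\in I$. We then have morphisms
\[
\kappa^B_I\colon\GG\to B_I,\qquad \kappa^B_I(g)=\prod_{j\in I}b_j^{\chi_j(g)}.
\]
A quotient of $B$ inherits a marking by taking images.

If $B$ is finite, a \emph{frame} of a morphism $\varphi\colon\GG\to B$ is a family of locally constant maps $f_I\colon\bar V_I\to B/B_I$, for $I\in\Sigma$, such that:
\begin{itemize}
\item[(F1)] $f_I(gw)=\varphi(g)f_I(w)$ for $g\in\GG$;
\item[(F2)] $f_J(w)\subset f_I(w)$ for $I\subset J$ and $w\in\bar V_J$;
\item[(F3)] $\varphi=c\,\kappa^B_{I(w)}\,c^{-1}$ on $T_w$, for $w\in\bar S$ and $c\in f_{I(w)}(w)$.
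\end{itemize}
\end{defi}

We will read frames as sections of \'etale sheaves. Let $E$ be a finite $\GG$-set. The stalk of $\eta_*E$ at the geometric point $w$ is $E^{T_w}$. The sections of its restriction to $V_I$ are the locally constant equivariant maps $\bar V_I\to E$. Indeed, $\eta_*E$ is the sheaf of Galois invariants in the direct image of the constant sheaf $E$ from the normalization of $S$ in a finite Galois splitting field, and direct image by an integral morphism commutes with base change \cite[VIII, \S5]{SGA4}.

\begin{theo}\label{lifting}
Let $B$ be a finite marked $2$-group, and let $Q$ be a quotient of $B$ with the inherited marking. Every morphism $\rho\colon\GG\to Q$ admitting a frame lifts to a morphism $\GG\to B$ admitting a frame.
\end{theo}

\begin{proof}
By induction, we may assume that $Q=B/Z$ with $Z\simeq\F_2$ central. Let $(f_I)$ be a frame of $\rho$. We proceed in three steps.

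\emph{Step 1: a lift exists.} The obstruction lies in $H^2(L)$. By Proposition \ref{localglobal}, it suffices to lift $\rho$ on a local subgroup $D$, say $T_w\subset D\subset D_w$. Let $I=I(w)$ and $c\in f_I(w)$. By (F1), we have $c^{-1}\rho(D)c\subset Q_I$. As $\kappa_I^Q$ takes central values in $Q_I$, the map
\[
g\longmapsto c^{-1}\rho(g)c\cdot\kappa_I^Q(g)^{-1}
\]
is a morphism $D\to Q_I$. By (F3), it factors through the projective group $D/T_w$, so it lifts to $B_I$. Multiply this lift by $\kappa_I^B$, and conjugate by a preimage of $c$. This lifts $\rho|_D$. Hence there is a lift $\varphi\colon\GG\to B$ of $\rho$.

\emph{Step 2: correcting the lift on inertia.} For $w\in\bar S$, set $\kappa_w=c\,\kappa^B_{I(w)}c^{-1}$, where $c\in B$ maps into $f_{I(w)}(w)$. This does not depend on $c$, because $B_IZ$ centralizes the image of $\kappa^B_I$. By (F3), the map $\delta_w=\varphi\kappa_w^{-1}$ is a character $T_w\to Z$.

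Fix $w$, and choose $a\in L^\times$ with $\delta_w=(a)$ on $T_w$. Then $\varphi\cdot(a)$ and $\kappa_w$ agree on an open subgroup $\GG'\supset T_w$. The set of pairs $(g,w')$ with $g\in T_{w'}$ is closed in $\GG\times\bar S$, and $\GG\setminus\GG'$ is compact. So $T_{w'}\subset\GG'$ for $w'$ near $w$. For $w'$ near $w$, we also have
\[
I(w')\subset I(w)\qquad\text{and}\qquad f_{I(w')}(w')=f_{I(w')}(w)\supset f_{I(w)}(w).
\]
Hence $\kappa_{w'}=\kappa_w$ on $T_{w'}$, and so $\delta_{w'}=(a)$ on $T_{w'}$. By (F1), this last condition on $w'$ is $\GG$-invariant. It therefore holds above an open neighbourhood of the image of $w$ in $S$.

Lemma \ref{glue} now gives a single $a\in L^\times$ which works for all $w$. Replacing $\varphi$ by $\varphi\cdot(a)$, we have
\begin{equation}\label{inertia}
\varphi=\kappa_w\ \text{ on } T_w,\qquad\text{for all } w\in\bar S.
\end{equation}

\emph{Step 3: lifting the frame.} Let $V$ be the union of the $V_I$ such that $Z\not\subset B_I$. It is the vanishing locus of one element of $R$. A point $v$ lies in $V$ if and only if $Z\not\subset B_{I(v)}$.

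Let $\GG$ act on $B/B_I$ through $\varphi$. Let $\mathcal E$ be the \'etale sheaf on $S$ whose local sections are the families of sections of the $\eta_*(B/B_I)|_{V_I}$ which lift $(f_I)$ and satisfy (F2). An element of the stalk $\mathcal E_w$ is determined by its component of index $I(w)$. This component can be any $T_w$-fixed coset in $B/B_{I(w)}$ above $f_{I(w)}(w)$. By \eqref{inertia}, all cosets above $f_{I(w)}(w)$ are $T_w$-fixed. There are two of them over $V$ and one elsewhere, and $Z$ permutes them transitively. So $\mathcal E$ is the direct image of an \'etale $Z$-torsor on $V$.

By Lemma \ref{covers}$(ii)$, the class of this torsor comes from a unit $u\in R^\times$. Replace $\varphi$ by $\varphi\cdot(u)$. Since $\sqrt u$ defines an \'etale cover of $S$, this preserves \eqref{inertia} and twists $\mathcal E$ by that cover. The new sheaf $\mathcal E$ has a global section. This section satisfies (F1) and (F2), and (F3) is \eqref{inertia}.
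\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q$ be a finite quotient of $G_L$, and $\rho\colon\GG\to Q$ the induced morphism. Take $t_j$, $\gamma_j$ and $q_j$ as in Proposition \ref{straight}. For $I\in\Sigma$, the $q_j$ with $j\in I$ commute. Let $Q_I$ be their common centralizer. This marks $Q$, and the nonempty cosets
\[
f_I(w)=\{c\in Q:\ cq_jc^{-1}=\gamma_j(w)\text{ for all } j\in I\}
\]
form a frame of $\rho$.

Let $A$ be the RAAG with generators $x_1,\dots,x_n$ and $y_{I,g}$, for $I\in\Sigma$ and $g\in Q_I$, and relations
\[
[x_j,x_k]=1\ \text{ for }\{j,k\}\in\Sigma,\qquad [x_j,y_{I,g}]=1\ \text{ for } j\in I.
\]
Let $A_I$ be generated by the $x_k$ with $I\cup\{k\}\in\Sigma$ and the $y_{J,g}$ with $J\supset I$. The $x_j$ and the $A_I$ form a marking of $A$. Sending $x_j$ to $q_j$ and $y_{I,g}$ to $g$ defines a morphism $A\to Q$, which maps $A_I$ onto $Q_I$.

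Choose open normal subgroups $\ker(A\to Q)=N_0\supset N_1\supset\cdots$ of $A$ with trivial intersection. By Theorem \ref{lifting}, we lift $\rho$ successively to framed morphisms $\GG\to A/N_k$. Their limit is a lift $\GG\to A$ of $\rho$. It factors through $G_L$, since $A$ is a pro-$2$ group.
\end{proof}

\section{Cohomological consequences}

\subsection{The Koszul and strong Massey Vanishing properties}

\begin{prop}\label{koszul}
The algebras $H^\bullet(L)$ and $H^\bullet(K)$ are Koszul.
\end{prop}

\begin{proof}
The algebra $B=H^\bullet(L)$ is the direct limit of the $H^\bullet(Q)$, over the finite quotients $Q$ of $G_L$. By Theorem \ref{main}, each map $H^\bullet(Q)\to B$ factors through the cohomology of a RAAG, which is Koszul \cite{BHS}. So it induces zero on $\mathrm{Tor}_{m,n}(\F_2,\F_2)$ for $m\ne n$. The bar complex commutes with direct limits, hence $B$ is Koszul.

Let $A=H^\bullet(K)$. By Lemma \ref{regular}, the group $\mathrm{Tor}^A_q(B,\F_2)$ is $\F_2$, in internal degree $q$, for $q=0,1$. It is zero for $q>1$. In the change of rings spectral sequence
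\[
E^2_{m,q}=\mathrm{Tor}^B_m\bigl(\F_2,\mathrm{Tor}^A_q(B,\F_2)\bigr)\Longrightarrow\mathrm{Tor}^A_{m+q}(\F_2,\F_2),
\]
the term $E^2_{m,q}$ therefore lies in internal degree $m+q$. So $A$ is Koszul.
\end{proof}

\begin{prop}\label{massey}
Let $\alpha_1,\dots,\alpha_n\in H^1(G_L)$ satisfy $\alpha_k\cup\alpha_{k+1}=0$ for $k<n$. Then there is a morphism $G_L\to\UU_{n+1}$ whose $(k,k+1)$-entry is $\alpha_k$ for every $k$.
\end{prop}

\begin{proof}
The characters are defined, and the cup products vanish, on some finite quotient. By Theorem \ref{main}, we may replace $G_L$ by a RAAG, for which the argument is standard. Send each generator $x$ to the unipotent matrix with superdiagonal $(\alpha_k(x))_k$ and zeros above it. If two generators $x$ and $y$ commute, then $\alpha_k\cup\alpha_{k+1}=0$ gives $\alpha_k(x)\alpha_{k+1}(y)=\alpha_k(y)\alpha_{k+1}(x)$. So their matrices commute.
\end{proof}

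\subsection{The Bogomolov--Positselski property}

\begin{prop}\label{bogomolov}
Let $N$ be a field between $L$ and its maximal $2$-extension. If all valuations of $N$ above $S$ have $2$-divisible value group, then $G_N$ is a free pro-$2$ group.
\end{prop}

By Lemma \ref{bezout}$(ii)$ and its proof, the elements of norm $1$ form a $2$-divisible group, which generates $L^\times$ together with $K^\times$. So the $2$-power roots of the elements of $K$ generate the maximal abelian $2$-extension of $L$. The proposition applies to this field, and gives part $(iii)$ of the Corollary.

\begin{proof}
The Leray spectral sequence of $\eta$ gives an exact sequence
\[
H^1(L)\to H^0_{\et}(S,R^1\eta_*\F_2)\to H^2_{\et}(S,\F_2)\to H^2(L).
\]
The stalks of $R^1\eta_*\F_2$ are the groups $v(L^\times)/2$. So a section of this sheaf comes Zariski-locally from $L^\times$, and the first map is surjective by Lemma \ref{glue}. On $D_w$, a class coming from $S$ is inflated from $D_w/T_w$, so it vanishes on local subgroups. Proposition \ref{localglobal} now gives $H^2_{\et}(S,\F_2)=0$.

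With Lemma \ref{covers}$(ii)$, we deduce $H^2_{\et}(S,j_!\F_2)=0$ for every quasi-compact open immersion $j$. By direct limits, this holds for every open immersion. In other words, $H^2_{\et}$ vanishes on every subsheaf of the constant sheaf $\F_2$.

Let $N'/L$ be a finite subextension of $N$, and $S_{N'}$ the normalization of $S$ in $N'$. The direct image of $\F_2$ from $S_{N'}$ is $\eta_*M$, where $M$ is a permutation module on which $\GG$ acts through a $2$-group. A composition series of $M$ induces a filtration of $\eta_*M$ whose quotients are subsheaves of $\eta_*\F_2=\F_2$. Integral morphisms have no higher direct images, so $H^2_{\et}(S_{N'},\F_2)=0$. In the limit, $H^2_{\et}(S_N,\F_2)=0$.

Finally, the inertia groups over $N$ have odd order. So the Leray spectral sequence of $\Spec N\to S_N$ gives $H^2(N)=H^2_{\et}(S_N,\F_2)=0$. Hence $G_N$ is free.
\end{proof}

\section{An example of infinite type}
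This section proves Theorem \ref{sharp}. We keep its notation and set $F=\RR(X,Y)$. The extension $K/F$ is Galois.

\subsection{Branches}
Write $\bX^m=X^{m_1}Y^{m_2}$ for $m\in\Z^2$. Let $\omega$ be a total order on the group $\Z^2$. The field of Hahn series with real coefficients and exponents in $(\Z^2,\omega)$ is formally real and Pythagorean, and contains $F$.

Let $j=j(\omega)$ be the index of the monomial of least exponent in the list $(X,Y,1)$. Then $\ell_j$ has leading term $1$. The leading exponents of the other two $\ell_k$ are positive and form a basis of $\Z^2$. So $d_j$ has leading term $-1$, and the other two $d_k$ have leading term $1$. Hence $-d_1d_2d_3$ is a square, and $K$ embeds over $F$ in the Hahn field. In particular, $K$ is formally real.

We call such an embedding $p$ a \emph{branch of order $\omega$}. It gives a valuation $v_p\colon K^\times\to\Z^2$ with residue field $\RR$. It also gives four orderings $P(p,s)$, for $s\in\Hom(\Z^2,\F_2)$: an element with leading term $c\bX^m$ has the sign of $(-1)^{s(m)}c$.

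A primitive form $r\in\Hom(\Z^2,\Z)$ is refined by exactly two orders. We denote by $r^+$ (resp.\ $r^-$) the one obtained by turning $r$ infinitesimally counterclockwise (resp.\ clockwise).

\begin{lemm}\label{branches}
$(i)$ For each branch $p^-$ of order $r^-$, there is a branch $p^+$ of order $r^+$ with $r\circ v_{p^+}=r\circ v_{p^-}$.

$(ii)$ Let $E\subset K^\times$ be finite. Let $\mathrm{LT}(\omega)$ be the set of families of leading terms of $(p(a))_{a\in E}$, for $p$ of order $\omega$. Then $\mathrm{LT}(\omega)$ depends only on the signs under $\omega$ of a fixed finite set of elements of $\Z^2$.
\end{lemm}

\begin{proof}
$(i)$ The monomial valuation of $F$ of order $r^+$ refines the restriction of $r\circ v_{p^-}$. So it extends to a refinement of $r\circ v_{p^-}$ on $K$. All its extensions to $K$ are conjugate, so this one comes from a branch.

$(ii)$ Let $F'\subset K$ be a finite Galois extension of $F$ containing $E$. Consider the polynomial
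\[
\Phi=\prod_{\tau\in\Gal(F'/F)}\Bigl(U_0-\sum_{a\in E}\tau(a)U_a\Bigr)\in F[U].
\]
For $m=(m_a)\in(\Z^2)^E$, substitute $\bX^{-m_a}U_a$ for $U_a$, and let $\Phi_m\in\RR[U]$ be the coefficient of the least power of $\bX$. Taking this coefficient is multiplicative. So the number of embeddings of $F'$ with leading terms $(c_a\bX^{m_a})_a$ is the multiplicity of $U_0-\sum c_aU_a$ in $\Phi_m$.

For fixed $m$, the polynomial $\Phi_m$ depends on finitely many comparisons in $\Z^2$. So the families occurring at $\omega$ occur, with the same multiplicities, at all nearby orders. These multiplicities add up to $[F':F]$, so no other family occurs there. Thus $\mathrm{LT}$ is locally constant on the compact space of orders of $\Z^2$.
\end{proof}

\subsection{The group $G_L$}

\begin{prop}\label{notraag}
The group $G_L$ is not the RAAG of a profinite graph.
\end{prop}

\begin{proof}
Say that two linear forms $a,b$ on $H^1(L)$ \emph{commute} if $a(\alpha)b(\beta)=a(\beta)b(\alpha)$ whenever $\alpha\cup\beta=0$. Commuting elements of $G_L$ give commuting forms, because such a pair $(\alpha,\beta)$ lifts to $\UU_3$.

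Fix $r$ and $p^\pm$ as in Lemma \ref{branches}$(i)$. Extend $v_{p^\pm}$ to valuations $v^\pm$ of $L$, with value group $\Z^2$ and residue field $\mathbb C$. Let $\Pi^\pm$ be the plane of forms which factor through $v^\pm$. The forms in one plane commute, since they come from an abelian inertia group. Both planes contain $a=r\circ v^\pm\bmod2$. If $m$ generates $\ker r$ and is positive for $r^+$, then $v^+(1+\bX^m)=0$ and $v^-(1+\bX^m)=m$. So $\Pi^+\cap\Pi^-=\{0,a\}$.

We claim that a form $e$ commuting with some $b\in\Pi^\pm\setminus\{0,a\}$ lies in $\Pi^\pm$. If $g\in L$ has the least positive value for $v^\pm$, then $b(g)=1$ and $b(1-g)=0$. As $(g)\cup(1-g)=0$, we get $e(1-g)=0$. These elements $1-g$ generate the principal units. So $e$ vanishes on all units, which proves the claim.

Suppose now that $G_L$ is the RAAG of a profinite graph. Then $H^1(L)$ is the space of continuous $\F_2$-valued functions on the vertices which vanish at the base point. We show that $a$ is evaluation at a vertex.

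Pick $b^\pm\in\Pi^\pm\setminus\{0,a\}$. Since $a\neq0$, compactness gives a vertex $u$, different from the base point, every neighbourhood of which contains an open and closed set $U$ with $a(1_U)=1$. One value of $(b^+(1_U),b^-(1_U))$ occurs for such sets in every neighbourhood of $u$. Adding $a$ to $b^\pm$ if necessary, we may assume that this value is $(0,0)$.

Let $\gamma\in H^1(L)$ vanish on all vertices related to $u$. For a small $U$ as above, no vertex of $U$ is related to a vertex of the support of $\gamma$. Sending these two sets to the two standard generators of $\UU_3$, and the other vertices to $1$, shows that $1_U\cup\gamma=0$. Since $a$ and $b^\pm$ commute, $b^\pm(\gamma)=0$. If $\alpha\cup\beta=0$, this applies to $\gamma=\alpha(u)\beta+\beta(u)\alpha$. Hence evaluation at $u$ commutes with $b^+$ and $b^-$. It is nonzero, so it equals $a$ by the claim.

Let $f\in K^\times$ represent the pointwise product of the functions $(X)$ and $(Y)$. We have shown that
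\[
r(v_p(f))\equiv r(1,0)\,r(0,1)\pmod 2
\]
for every primitive $r$ and every branch $p$ of order $r^-$. By Lemma \ref{branches}$(ii)$, for $r$ in a suitable open cone we can choose $p$ so that $v_p(f)$ does not depend on $r$. The primitive forms in this cone represent the three nonzero classes modulo $2$. Summing the congruence over these classes gives $0=1$.
\end{proof}

\subsection{The group $G_K$}
We will see that the orderings of $K$ wind indefinitely around a triangle, while the involutions of a $\Delta$-RAAG cannot.

Let $\Omega\subset\F_2^6$, with coordinates $(\delta_1,\delta_2,\delta_3,\lambda_1,\lambda_2,\lambda_3)$, be defined by
\begin{equation}\label{omega}
\delta_j\delta_k=0\ \ (j\ne k),\qquad\delta_j\lambda_j=0,\qquad\lambda_j(\lambda_j+\delta_1+\delta_2+\delta_3)=0.
\end{equation}
It is the disjoint union of $\Omega_0=\{0\}$ and of three affine planes $\Omega_1,\Omega_2,\Omega_3$. On $\Omega_j$, the vector $\delta=(\delta_1,\delta_2,\delta_3)$ is the $j$-th basis vector, and $\lambda_j=0$. Define an antisymmetric function $\theta\colon\{0,1,2,3\}^2\to\Z$ by $\theta(1,2)=\theta(2,3)=\theta(3,1)=1$ and $\theta(0,j)=0$. A \emph{parallelogram} is a family of four points with sum zero.

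\begin{lemm}\label{height}
Let $M\subset\F_2^d$ be defined by conditions each of which involves at most two coordinates. Let $\phi\colon M\to\Omega$ be the restriction of an affine map, and define $\pi(x)$ by $\phi(x)\in\Omega_{\pi(x)}$. Then there is $h\colon M\to\Z$ such that
\[
h(y)-h(x)=\theta(\pi(x),\pi(y))
\]
whenever $x$ and $y$ belong to a parallelogram of $M$ with four distinct images under $\phi$.
\end{lemm}

\begin{proof}
The set $M$ is stable under coordinatewise majority of three points. It is therefore the vertex set of a median graph \cite{BH}. In this graph, $4$-cycles are parallelograms, and subsets obtained by fixing some coordinates are connected. Filling in the $4$-cycles gives a simply connected complex \cite{Ch}.

The four values of $\delta$ on $\Omega$ are affinely independent. So on a parallelogram the values of $\pi$ are equal in pairs, and $\theta$ has sum zero around each $4$-cycle. Hence there is a function $h$ satisfying the formula on all edges.

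Let $P$ be a parallelogram with four distinct images. Let $C$ be the set of points of $M$ which agree with $P$ at all coordinates constant on $P$. As $C$ is connected, it suffices to show that $\pi$ takes at most two values on $C$.

Each remaining coordinate splits $P$ into two pairs. This sorts these coordinates into three classes, possibly empty. Two coordinates from different classes take all four pairs of values on $P$. By the hypothesis on $M$, the set $C$ is thus the product of its projections to the three classes. Each projection of $P$ has at most two points, so $\phi$ is nonconstant on at least two factors. Consequently $\phi(C)=U+U'$ for some sets with $|U|,|U'|\ge2$.

Suppose that $\delta(U)$ and $\delta(U')$ both have at least two elements. By affine independence, each nonzero difference in $\delta(U)$ equals each nonzero difference in $\delta(U')$. So $\delta(U+U')$ has two elements. Otherwise, say $\delta$ is constant on $U'$. A nonzero difference in $U'$ is then a direction of every $\Omega_j$ which meets $\phi(C)$. A nonzero vector is a direction of at most two of the $\Omega_j$.
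\end{proof}

\begin{prop}\label{notdelta}
The group $G_K$ is not approximated by $\Delta$-RAAGs.
\end{prop}

\begin{proof}
At every ordering of $K$, we have $d_1d_2d_3<0$ and $d_1+d_2+d_3=1$. So exactly one $d_j$ is negative, and then $\ell_j>0$. By Lemma \ref{regular}, the classes $\delta_j=(d_j)$ and $\lambda_j=(\ell_j)$ satisfy \eqref{omega} in $H^2(G_K)$. Choose a finite quotient $Q$ of $G_K$ on which these classes are defined and satisfy \eqref{omega}. Suppose that $G_K\to Q$ factors through a $\Delta$-RAAG $G_\bz=G_\Gamma\rtimes\Delta$.

Let $e_0,\dots,e_d$ be the images of $x_0,\dots,x_d$ in the Frattini quotient of $G_\bz$, and let $\sum_kc_{jk}e_k$ be the image of $z_j$. In the tensor algebra, the quadratic parts of the defining relations of $G_\bz$ are
\[
e_0^2,\qquad[e_j,e_k]\ \text{ for edges }\{j,k\},\qquad[e_0,e_j]+e_j^2+\sum_kc_{jk}[e_j,e_k].
\]
Let $M$ be the set of $\xi=e_0+\sum_{j\geq1}\xi_je_j$ such that $\xi^2$ lies in their span. Expanding $\xi^2$, we see that $M$ is defined by
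\[
\xi_j\xi_k=c_{jk}\xi_j+c_{kj}\xi_k\qquad\text{for all non-edges }\{j,k\}.
\]
Since $G_\Gamma$ is torsion-free, the image of every involution of $G_\bz$ lies in $M$. If $\alpha\cup\beta=0$ in $H^2(G_\bz)$, then $(\alpha,\beta)$ lifts to $\UU_3$. So $\alpha\otimes\beta$ kills the above span, and $\alpha(\xi)\beta(\xi)=0$ on $M$. Our six classes therefore define a map $\phi\colon M\to\Omega$. Let $h$ be given by Lemma \ref{height}.

Each ordering of $K$ is the image of an involution of $G_K$, and this involution stays nontrivial in $Q$. So the linear map between Frattini quotients restricts to a map $\psi\colon X_K\to M$. It depends only on the signs of a finite set $E\subset K^\times$, which we choose to contain the $d_j$.

If $p$ is a branch of order $\omega$, then $\phi\psi$ maps the parallelogram $(P(p,s))_s$ bijectively onto $\Omega_{j(\omega)}$. So $h(\psi(P(p,s)))$ does not depend on $s$. We denote it by $h(p)$. It depends only on the leading terms of $p$ on $E$.

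Let $p^\pm$ be as in Lemma \ref{branches}$(i)$. For all $s$ and $s'$, the orderings
\[
P(p^-,s),\quad P(p^-,s+r),\quad P(p^+,s'),\quad P(p^+,s'+r)
\]
form a parallelogram. The first two have distinct images in $\Omega$. Choose $s'$ so that the third image differs from both. Then the four images are distinct, and
\begin{equation}\label{jump}
h(p^+)-h(p^-)=\theta\bigl(j(r^-),j(r^+)\bigr).
\end{equation}

By Lemma \ref{branches}$(ii)$, there is a periodic sequence $(r_k)$ of primitive forms, making one counterclockwise turn per period, with $\mathrm{LT}(r_k^+)=\mathrm{LT}(r_{k+1}^-)$. In particular $j(r_k^+)=j(r_{k+1}^-)$. Start with a branch $p_0^-$ of order $r_0^-$. Given $p_k^-$, choose $p_k^+$ by Lemma \ref{branches}$(i)$. Then choose $p_{k+1}^-$ with the same leading terms on $E$ as $p_k^+$, so that $h(p_{k+1}^-)=h(p_k^+)$.

During one turn, $j(\omega)$ takes the values $1,2,3$ on three consecutive arcs. By \eqref{jump}, each turn changes $h$ by the same number $\pm3$. So $h$ is unbounded on the finite set $M$, a contradiction.
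\end{proof}

\section{The Kernel Unipotent property}
This section is independent of the previous ones.

\begin{proof}[Proof of Theorem \ref{kernel}]
Let $G=\Z_p^3\amalg\Z_p$, with generators $y_1,y_2,y_3$ and $x$. It is the pro-$p$ RAAG of a triangle and an isolated vertex. This graph has no induced square and no induced path on four vertices. By \cite[Theorem 1.2]{SZ}, $G$ is therefore the maximal pro-$p$ Galois group of a field containing a primitive $p$-th root of unity.

Let $\Phi\in\F_p[Y_1,Y_2,Y_3]$ be the product of the nonzero linear forms, taken up to scalars. Its degree is $m=p^2+p+1$. Any two vectors $\lambda,\mu\in\F_p^3$ are killed by one of these forms. Hence
\begin{equation}\label{planes}
\Phi(s\lambda-t\mu)=0\quad\text{in }\F_p[s,t].
\end{equation}

Send $y_j$ to $1+Y_j$ and $x$ to $1+X$ in the completed free product of the algebras $\F_p[Y_1,Y_2,Y_3]$ and $\F_p[X]$. For each monomial $Y_{j_1}\cdots Y_{j_m}$ of $\Phi$, raise the commutator $[y_{j_1},[\dots,[y_{j_m},x]\dots]]$ to an integer representing its coefficient. Let $g$ be the product of these elements. Up to terms of higher degree, $g$ maps to $1+\Lambda$, where
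\[
\Lambda=\Phi(\ad Y_1,\ad Y_2,\ad Y_3)(X).
\]
The part of $\Lambda$ ending in $X$ is $\Phi(Y)X\ne0$. So $g\notin G_{m+2}$.

Let $\rho\colon G\to\UU_{m+2}(\F_p)$ be a morphism. Then $\rho(g)-1$ is the value of $\Lambda$ at the matrices $\rho(y_j)-1$ and $\rho(x)-1$. As $\Lambda$ has degree $m+1$, only the corner entry can be nonzero, and it involves only the superdiagonals. Let $\lambda_l\in\F_p^3$ be the vector of $(l,l+1)$-entries of the $\rho(y_j)$. These three matrices commute, so $\lambda_l$ and $\lambda_{l+1}$ are linearly dependent.

Write $\Phi(Y-Y')=\sum_{k=1}^{m+1}\Phi_k(Y,Y')$, with $\Phi_k$ of degree $k-1$ in $Y$. The part of $\Lambda$ with $X$ in position $k$ is $\Phi_k$ applied to $X$, where $Y$ acts on the left and $Y'$ on the right. Its value is zero if $\lambda_l=0$ for some $l\ne k$. Otherwise the $\lambda_l$ with $l<k$ are multiples of one vector $\lambda$, and those with $l>k$ are multiples of one vector $\mu$. The corner entry is then a multiple of $\Phi_k(\lambda,\mu)$, which is a coefficient of \eqref{planes}. Thus $\rho(g)=1$ for every $\rho$. This proves the first assertion, with $n=m+2$.

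Now let $p=2$ and $G'=(\Z_2^3\rtimes\Delta)\amalg\Delta$, where $\Delta$ acts by inversion. By \cite{Mi}, we have $G'\simeq G_K$ for a formally real Pythagorean field $K$ of finite type. By \cite[\S2.3 and \S1.1]{HMMT}, the group $G'$ is a $\Delta$-RAAG $G\rtimes\Delta$, and $G'_n=G_n$ for $n\ge2$. So $g\notin G'_9$. Every morphism $G'\to\UU_9$ restricts to $G$, and hence kills $g$.
\end{proof}

\end{document}
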